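\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm,cite}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\gf}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ch}{{\rm ch}}

\begin{document}
\title{A subexponential bound for $2$-to-$1$ binomials over $\gf_{2^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Classifying the $2$-to-$1$ binomials over $\gf_q$, $q=2^n$, amounts to classifying the monomial hyperovals of $\mathrm{PG}(2,q)$. Glynn conjectured that the known examples are the only ones. The published results on this conjecture concern small fields, small exponents, or exponents with at most three nonzero binary digits.

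In this paper we prove two theorems that make no assumption on the exponent. Firstly, the number of inequivalent $2$-to-$1$ binomials, and hence of monomial hyperovals, is $q^{o(1)}$. More precisely, it is at most $\exp\left(Cn(\log\log n)^2/\log n\right)$. Secondly, the exponents are almost periodic: if $x^k+x$ is $2$-to-$1$, then for a positive proportion of all shifts $e$, the binary expansion of $3(2^e-1)k$ modulo $q-1$ has at most $\epsilon n$ digit changes. For prime $n$, both theorems extend to the exponents of all o-polynomials with at most $\log n$ terms.
\end{abstract}

\begin{IEEEkeywords}
$2$-to-$1$ mapping, Binomial, Hyperoval, O-polynomial, Entropy.
\end{IEEEkeywords}

\section{Introduction}

Let $q=2^n$. A mapping from $\gf_q$ to itself is $2$-to-$1$ if every element has either no preimage or exactly two. Such mappings give rise to bent and semi-bent functions \cite{CM2011,MQ2019}, to cyclic difference sets \cite{Mas1998} and to linear codes \cite{LLZ2025}. No monomial is $2$-to-$1$ in characteristic $2$, so binomials are the first case of interest.

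Mesnager and Qu \cite{MQ2019} obtained $2$-to-$1$ binomials from the known monomial hyperovals. Li, Mesnager and Qu \cite{LMQ2019} searched through all binomials for $n\le7$ and found no others. K\"olsch and Kyureghyan \cite{KK2025} then showed that, for every $n$, classifying $2$-to-$1$ binomials is the same problem as classifying o-monomials. Up to projective equivalence, the known o-monomials $x^k$ are given by $k=2^i$ with $\gcd(i,n)=1$ and, for odd $n$, by
$$k=6,\qquad k=\gamma^2+\gamma,\qquad k=3\gamma^2+4,$$
where $\gamma$ is a power of $2$ with $\gamma^4\equiv2\pmod{q-1}$. Glynn \cite{Gly1983} conjectured that this list is complete. If so, only $O(n)$ exponents occur.

The conjecture has been checked by computer for small $n$ \cite{Gly1989}. Hernando and McGuire \cite{HM2012} proved it for fixed $k$ and large $n$ (see also Zieve \cite{Zie2015}), and Caullery and Schmidt \cite{CS2015} classified the o-polynomials of degree less than $\frac12q^{1/4}$. Cherowitzo and Storme \cite{ChS1998} treated exponents of binary weight two, and Vis \cite{Vis2010} those of weight three. For large $n$, these theorems apply to a vanishing proportion of all exponents. To our knowledge, no bound of the form $q^{o(1)}$ on the number of o-monomials was known.

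In this paper we prove such a bound. The number of $k$ for which $x^k+x$ is $2$-to-$1$ is at most
$$\exp\left(C\,\frac{n(\log\log n)^2}{\log n}\right)$$
(Theorem \ref{count}). We also prove a structure theorem for each single exponent. The known exponent $k=1/(1-2^i)$ may have many digit changes, but it satisfies $(2^i-1)k\equiv-1$. We show that every exponent satisfies approximate relations of this kind (Theorem \ref{periods}). These results do not settle Glynn's conjecture.

Our method starts from Glynn's criterion \cite{Gly1983,Gly1989}, which forbids certain configurations of binary digits. The new step is Proposition \ref{key}. It shows that if a small positive proportion of the digits of $k$ is unpredictable, then these digits can be used as switches to build a forbidden configuration, whatever the other digits are. We apply it in two ways. For the count, we adapt the pinning lemma of Montanari \cite{Mon2008} and Raghavendra and Tan \cite{RT2012}, in the spirit of the bound of Katz and Trevisan \cite{KT2000} for locally decodable codes. For the structure theorem, we use the standard smoothing over a Bohr set (see \cite{Gre2005,TV2006}).

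The rest of the paper is organized as follows. Section II collects the known results that we need. Section III describes the forbidden configurations and constructs them in a random model. Section IV bounds the number of $2$-to-$1$ binomials, and Section V proves that their exponents are almost periodic. Section VI treats o-polynomials with few terms, and Section VII concludes. Throughout, $N=q-1$, $\Z_n=\Z/n\Z$, $\T=\mathbb R/\Z$, and $\|\cdot\|$ is the distance to $0$ in $\T$. Logarithms are natural and $n$ is large. We write $d\preceq D$ if every binary digit of $d$ is at most the corresponding digit of $D$.

\section{Preliminaries}

In this section, we recall Glynn's criterion and some basic facts on entropy and Fourier coefficients.

\subsection{O-polynomials and $2$-to-$1$ binomials}

A permutation polynomial $f$ of $\gf_q$ of degree at most $q-2$, with $f(0)=0$ and $f(1)=1$, is an \emph{o-polynomial} if $f(x)+ax$ is $2$-to-$1$ for all $a\in\gf_q^*$. Equivalently, the points $(1,x,f(x))$, $(0,1,0)$ and $(0,0,1)$ form a hyperoval of $\mathrm{PG}(2,q)$.

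\begin{Lemma}\cite{Gly1989}\label{glynn}
Let $f$ be an o-polynomial, $1\le d<N$ and $d\preceq D\le N$. Then the coefficient of $x^D$ in $f(x)^d \bmod (x^q-x)$ is zero.
\end{Lemma}

Two polynomials $f$ and $g$ are \emph{QM-equivalent} if $f(x)=ag(bx^r)$ on $\gf_q$, with $ab\ne0$ and $\gcd(r,N)=1$. The next lemma follows from \cite{Gly1983,KK2025}. We include its short proof.

\begin{Lemma}\label{binomial}
Every $2$-to-$1$ binomial $x^a+\alpha x^b$ with $1\le b<a\le N$ is QM-equivalent to some $x^k+x$ with $1\le k<N$. If $x^k+x$ is $2$-to-$1$, then no $d$ with $1\le d<N$ satisfies $d\preceq(kd\bmod N)$.
\end{Lemma}

\begin{proof}
The binomial has exactly one nonzero root. Hence $\gcd(a-b,N)=1$, and we may rescale so that $\alpha=1$. Each value is taken an even number of times, so $\sum_x(x^a+x^b)^m=0$ for $1\le m\le N$. By Lucas' theorem,
\begin{equation}\label{even}
\#\{u\preceq m:\ (a-b)u+bm\equiv0\pmod N\}\ \text{ is even.}
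\end{equation}
If $\gcd(b,N)>1$, then for $m=N/\gcd(b,N)$ only $u=0$ is counted, a contradiction. Thus $b$, and likewise $a$, is prime to $N$. Substituting $x^{1/b}$ for $x$ proves the first claim.

Now let $(a,b)=(k,1)$ and suppose that $d\preceq D$, where $D=kd\bmod N$. Put $m=N-D+d$. Then $d\preceq m\le N$, and only $u=d$ is counted in (\ref{even}). This is again a contradiction.
\end{proof}

\subsection{Entropy}

We write $H$ for entropy and $I$ for mutual information. We use the chain rule, the fact that conditioning does not increase entropy, and the following consequences of the inequalities of Pinsker and Fano.

\begin{Lemma}\cite{CT2006}\label{entropy}
\begin{enumerate}
\item The total variation distance between the joint law of $Y_1,\ldots,Y_s$ and the product of their laws is at most $\left(\frac12\sum_i I(Y_i;Y_1,\ldots,Y_{i-1})\right)^{1/2}$.
\item If a bit $Y$ agrees with a function of $Y'$ with probability at least $1-\epsilon^2$, where $\epsilon\le1/100$, then $H(Y\mid Y')\le\epsilon$.
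\end{enumerate}
\end{Lemma}

\subsection{Fourier coefficients and Bohr sets}

For $F:\Z_n\to\mathbb C$, let $\widehat F(r)=\frac1n\sum_jF(j)e^{-2\pi irj/n}$.

\begin{Lemma}\cite[Chapter 4]{TV2006}\label{fourier}
\begin{enumerate}
\item If $|U|,|V|\le1$ on $\Z_n$, then $\left|\E_{g,g'}\,U(g)V(g')F(g-g')\right|\le\max_r|\widehat F(r)|$.
\item For $\Gamma\subset\Z_n$ and $0<\theta<1/2$, the Bohr set $\{b\in\Z_n:\|rb/n\|\le\theta\text{ for all }r\in\Gamma\}$ has at least $\theta^{\#\Gamma}n$ elements.
\end{enumerate}
\end{Lemma}

\section{Forbidden configurations of digits}

In this section, we first rewrite Glynn's criterion as a condition on row sums of matrices. We then show that the condition fails in any model with enough unpredictable entries.

\subsection{Witnesses}

For a residue $u$ modulo $N$, let $u_j$ ($j\in\Z_n$) be the binary digits of its representative in $[0,N)$. Define
$$\phi_u(j)=\frac{2^{-j-1}u}{N}=0.u_ju_{j-1}u_{j-2}\ldots\in\T,$$
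where $2^{-j-1}$ is computed modulo $N$. Then
\begin{equation}\label{phi}
\phi_{u+u'}=\phi_u+\phi_{u'},\qquad \phi_{2^gu}(j)=\phi_u(j-g),\qquad \phi_u(j)=2\phi_u(j+1).
\end{equation}

\begin{Def}\label{good}
Let $1\le k<N$. A \emph{witness} of size $m$ for $k$ is a tuple $(g_1,\ldots,g_m)$ of distinct elements of $\Z_n$, with $1\le m<n$, such that
$$\sum_{y=1}^m\phi_k(g_v-g_y)\in\left(\tfrac12,1\right)\pmod1\qquad\text{for every }v.$$
Put $M^*=\log n/(2\log\log n)$. We call $k$ \emph{good} if, for every $m\le M^*$, it has at most $n^{m-1/2}$ witnesses of size $m$.
\end{Def}

\begin{Lemma}\label{witness}
If $(g_1,\ldots,g_m)$ is a witness for $k$ and $d=\sum_y2^{g_y}$, then $d\preceq(kd\bmod N)$. In particular, if $x^k+x$ is $2$-to-$1$, then $k$ has no witness, and so it is good.
\end{Lemma}

\begin{proof}
By (\ref{phi}), the $v$-th sum in Definition \ref{good} equals $\phi_{kd}(g_v)$. Hence the digit of $kd$ at $g_v$ is $1$. The last claim follows from Lemma \ref{binomial}.
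\end{proof}

\subsection{Balanced matrices}

Let $J=[0.55,0.95]\subset\T$. A square matrix over $\T$ is \emph{balanced} if all its row sums lie in $J$. Two elements $\xi,\xi'$ of $\T^2$ are \emph{separated} if the difference $\Delta$ of their first coordinates satisfies $\|12\Delta\|\ge1/5$.

\begin{Lemma}\label{degrees}
Let $\|12\Delta\|\ge1/5$ and $h_1,\ldots,h_{1000}\in\T$. Then there are integers $d_v\in[0,1000]$ with $\sum_vd_v=500000$ such that $h_v+d_v\Delta\in J$ for all $v$.
\end{Lemma}

\begin{proof}
By the pigeonhole principle there is $u\in\{1,2,3,4\}$ with $\|u\Delta\|\le1/5$. Since $u$ divides $12$, we also have $\|u\Delta\|\ge1/60$. Hence, for any $h\in\T$,
\begin{equation}\label{arc}
\text{the points }h+tu\Delta\ (0\le t\le60)\text{ meet every closed arc of length }1/5.
\end{equation}
In particular, there is $u'\equiv1\pmod u$ with $1\le u'\le241$ and $\|u'\Delta\|\le1/10$. As $J$ has length $2/5$, it contains closed arcs $J'$ and $J''$ of length $1/5$ such that $J'+u'\Delta\subset J$ and $J''-u\Delta\subset J$.

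We first choose the $d_v$ one at a time, keeping $E_v=\sum_{y\le v}(d_y-500)$ in $[0,240]$. This confines $d_v$ to the interval $[500-E_{v-1},\,740-E_{v-1}]$. By (\ref{arc}) we can arrange that $h_v+d_v\Delta$ lies in $J'$ for $v\le3$ and in $J''$ for $v>3$. All the $d_v$ then lie in $[260,740]$.

Now choose $\beta\in[0,3]$ with $E_{1000}+\beta u'\equiv0\pmod u$, and put $\alpha=(E_{1000}+\beta u')/u\le963$. Add $u'$ to $\beta$ of the first three $d_v$, and subtract $u$ from $\alpha$ of the others. The resulting integers have the required properties.
\end{proof}

In our matrices the entries $w_{vy}$ and $w_{yv}$ cannot be changed independently, because the digits of $k$ near $j$ may be tied to those near $-j$. The next lemma allows for this.

\begin{Lemma}\label{cycle}
Let $s\ge3$, and let the index set of a matrix $(w_{vy})$ be the disjoint union of sets $A_i$ ($i\in\Z_s$) of size $1000$. For each $i$, let $\xi_i,\xi_i'\in\T^2$ be separated. Suppose that all entries are given, except for the pairs $(w_{vy},w_{yv})$ with $y\in A_{i-1}$ and $v\in A_i$ for some $i$. Then each such pair can be set equal to $\xi_i$ or to $\xi_i'$ in such a way that the matrix is balanced.
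\end{Lemma}

\begin{proof}
Write $\xi_i'-\xi_i=(\Delta_i,\Delta_i')$. Start with all pairs equal to $\xi_i$, and let $h_v$ be the resulting row sums. For each $i$, apply Lemma \ref{degrees} to $\Delta_i$ and to the elements $h_v+500\Delta_{i+1}'$ with $v\in A_i$. This gives integers $d_v$.

Arrange $A_{i-1}$ in a circle and go round it repeatedly, assigning to each $v\in A_i$ in turn the next $d_v$ elements. These elements are distinct because $d_v\le1000$. Each $y\in A_{i-1}$ is assigned exactly $500$ times because $\sum_{v\in A_i}d_v=500000$. Switch $(w_{vy},w_{yv})$ to $\xi_i'$ whenever $y$ is assigned to $v$. The row sum of $v\in A_i$ becomes $h_v+d_v\Delta_i+500\Delta_{i+1}'$, which lies in $J$.
\end{proof}

\subsection{A random model}

Given $0<\epsilon\le1/100$, we fix the parameters
\begin{equation}\label{param}
R=\left\lceil\frac3\epsilon\log\frac1\epsilon\right\rceil,\qquad M=2000R,\qquad T=\lceil\log_2(25M)\rceil,\qquad K=4^T,\qquad \rho=\frac{\epsilon^2}{K}.
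\end{equation}
Let $\Xi=(2^{-T}\Z/\Z)^2$, so that $\#\Xi=K$. For an exponent $k$, put
$$\bar\phi(j)=0.k_jk_{j-1}\ldots k_{j-T+1},\qquad X_j=\left(\bar\phi(j),\bar\phi(-j)\right)\in\Xi .$$
We have $0\le\phi_k(j)-\bar\phi(j)\le2^{-T}\le0.04/M$. So if $m\le M\le M^*$, the $g_v$ are distinct, and the matrix $(\bar\phi(g_v-g_y))$ is balanced, then $(g_1,\ldots,g_m)$ is a witness. For a good $k$ and independent uniform $g_1,\ldots,g_m\in\Z_n$, it follows that
\begin{equation}\label{true}
\Pr\left[(\bar\phi(g_v-g_y))_{v,y\le m}\text{ is balanced}\right]\le n^{-1/2}+M^2/n\qquad(m\le M\le M^*).
\end{equation}

\begin{Def}
A \emph{model} consists of an element $w_0\in\T$ and probability distributions $P_j$ ($j\in\Z_n$) on $\Xi$, such that $P_{-j}$ is obtained from $P_j$ by exchanging the coordinates. Its random matrix of size $m$ is formed as follows. Choose $g_1,\ldots,g_m\in\Z_n$ independently and uniformly, put $w_{vv}=w_0$, and draw the pairs $(w_{vy},w_{yv})$ with $y<v$ independently from $P_{g_v-g_y}$. We denote by $p_m$ the probability that this matrix is balanced.

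An element $\xi\in\Xi$ is \emph{heavy} at $j$ if $P_j(\xi)\ge\rho$. A position $j$ is \emph{free} if two separated elements are heavy at $j$.
\end{Def}

Note that the elements that are not heavy at $j$ have total mass at most $K\rho=\epsilon^2$.

\begin{Prop}\label{key}
There is an absolute constant $C_1$ with the following property. If a model has at least $\epsilon n$ free positions, then $p_m\ge\exp(-C_1R\log R)$ for some $m\le M$.
\end{Prop}

\begin{proof}
Choose $R$ independent uniform points $g_1,\ldots,g_R$. With probability at least $1-R(1-\epsilon)^{R-1}\ge1/2$, every index $v$ has an index $y\ne v$ such that $g_v-g_y$ is free. In that case there is a directed cycle of such steps, of some length $r$ with $2\le r\le R$.

There are at most $R(RK^2)^R$ ways to choose a cycle on the indices together with a separated pair of elements of $\Xi$ for each of its steps. Hence there are $r\in[2,R]$ and separated pairs $\xi_i,\xi_i'$ ($i\in\Z_r$) with the following property. If $F_i$ is the set of positions at which both $\xi_i$ and $\xi_i'$ are heavy, then independent uniform points $z_i$ ($i\in\Z_r$) satisfy
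$$\tau:=\Pr\left[z_i-z_{i-1}\in F_i\text{ for all }i\right]\ge\frac{1}{2R(RK^2)^R}.$$

Now replace each $z_i$ by a class of $c=2000$ independent uniform points. Let $\mathcal E$ be the event that, for all $i$, every point of the $i$-th class minus every point of the $(i-1)$-th class lies in $F_i$. We claim that
$$\Pr[\mathcal E]\ge\tau^{c^3}.$$
Indeed, split $\Z_r$ into at most three sets, none containing two consecutive indices, and perform the replacement for one set at a time. Conditionally on all the other points, the requirements on the points $z_i$ of the current set are independent. So the replacement raises the conditional probability to the power $c$. By Jensen's inequality, the new probability is at least the $c$-th power of the old one. This proves the claim.

Take these $m=2000r\le M$ points as the points $g_v$ of the model. Split every class into two halves. Going twice round $\Z_r$, we arrange the halves in a cycle of length $2r\ge4$. Suppose that $\mathcal E$ holds, and condition on the points and on all entries except the $2r\cdot1000^2$ pairs between consecutive halves. By Lemma \ref{cycle}, some choice of heavy values for these pairs makes the matrix balanced. Therefore
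$$p_m\ge\tau^{c^3}\rho^{\,2R\cdot1000^2}.$$
Since $K=O(R^2)$ and $1/\rho=O(R^4)$, the proposition follows.
\end{proof}

\section{The number of $2$-to-$1$ binomials over $\gf_{2^n}$}

In this section, we choose a good exponent at random. We show that, once a few of its digits are revealed, it behaves like a model. Proposition \ref{key} then forces almost all of its other digits to be predictable.

For $S\subset\Z_n$, we write $X_S=(X_j)_{j\in S}$. In the usual pinning lemma the tested coordinates are chosen independently. Here they are the differences of $M$ points, so we reveal a structured set.

\begin{Lemma}\label{pinning}
Let $k$ be a random exponent with any distribution, and let $M\le\sqrt n$. Then there is a set $S\subset\Z_n$ with $0\in S$ and $\#S\le1+5Mn^{3/4}$ that has the following property. On average over $X_S$ and over uniform $(g_1,\ldots,g_M)\in\Z_n^M$, the conditional law of $(X_{g_v-g_y})_{y<v}$ given $X_S$ is within total variation distance $M(\log K)^{1/2}n^{-1/8}$ of the product of its marginals.
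\end{Lemma}

\begin{proof}
Put $h(S)=\frac1n\sum_jH(X_j\mid X_S)\in[0,\log K]$ and $\ell=\lceil\sqrt n\rceil$. Choose $z,z',g_3,\ldots,g_M\in\Z_n$ independently and uniformly. Let
$$A=\{z+i:0\le i<\ell\},\qquad A'=\{z'-i\ell:0\le i<\ell\},\qquad W=\{g_3,\ldots,g_M\},$$
and let $Q=(A\cup A'\cup W)-W$. Then $\#Q\le5M\sqrt n$.

Put $S_0=\{0\}$, and obtain $S_{t+1}$ from $S_t$ by adjoining an independent copy of $Q$. The sequence $\E\,h(S_t)$ is nonincreasing and lies in $[0,\log K]$. Hence there is $t\le n^{1/4}$ such that $S=S_t$ satisfies
$$\E\,h(S)-\E\,h(S\cup Q)\le n^{-1/4}\log K,$$
with $Q$ independent of $S$.

Let $g_1=z+i$ and $g_2=z'-i'\ell$, where $i$ and $i'$ are uniform in $[0,\ell)$. Then $g_1,\ldots,g_M$ are independent, uniform and independent of $S$. Given $S,z,z'$ and $W$, the difference $g_1-g_2$ takes every value in $\Z_n$ with probability at least $\ell^{-2}$. Consequently
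$$\E\,H(X_{g_1-g_2}\mid X_{S\cup Q})\ge\frac n{\ell^2}\,\E\,h(S\cup Q)\ge\E\,h(S\cup Q)-3n^{-1/2}\log K .$$
Let $Y$ be the list of the $X_{g_v-g_y}$ with $y<v$ and $(y,v)\ne(1,2)$. It is determined by $X_Q$, because $X_{-j}$ is determined by $X_j$. Thus
$$\E\,I(X_{g_1-g_2};Y\mid X_S)\le\E\,h(S)-\E\,H(X_{g_1-g_2}\mid X_{S\cup Q})\le4n^{-1/4}\log K .$$
Fix a value of $S$ for which this bound holds on average over $g_1,\ldots,g_M$. By symmetry it then holds with $(1,2)$ replaced by any of the $\binom M2$ pairs of indices. The result follows from Lemma \ref{entropy}(1) and Jensen's inequality.
\end{proof}

\begin{Th}\label{count}
There is an absolute constant $C$ such that, for all large $n$, the number of good exponents is at most
$$\exp\left(C\,\frac{n(\log\log n)^2}{\log n}\right)=q^{o(1)}.$$
In particular, this bounds the number of $2$-to-$1$ binomials over $\gf_{2^n}$ up to QM-equivalence, and the number of o-monomials over $\gf_{2^n}$.
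\end{Th}

\begin{proof}
Let $\epsilon=C_2(\log\log n)^2/\log n$ and use the parameters (\ref{param}). For large $n$ we have $R\le4\log n/(C_2\log\log n)$. We may therefore fix the constant $C_2$ so large that
\begin{equation}\label{choice}
M\le M^*\qquad\text{and}\qquad\exp(-C_1R\log R)>n^{-1/20}.
\end{equation}

Let $k$ be uniformly distributed on the set $\mathcal K$ of good exponents, and take $S$ from Lemma \ref{pinning}. Each value of $X_S$ defines a model: $P_j$ is the conditional law of $X_j$, and $w_0=\bar\phi(0)$, which is determined by $X_S$ since $0\in S$. By Lemma \ref{pinning} and (\ref{true}),
$$\E\sum_{m\le M}p_m\le M\left(n^{-1/2}+M^2/n+M(\log K)^{1/2}n^{-1/8}\right)\le n^{-1/10}.$$
By Markov's inequality, with probability at least $1-n^{-1/20}$ the value of $X_S$ is such that $p_m\le n^{-1/20}$ for all $m\le M$. Fix such a value and condition on it. By Proposition \ref{key} and (\ref{choice}), the model has fewer than $\epsilon n$ free positions.

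Let $j$ be a position that is not free. Suppose that two heavy values of $X_j$ have the same digits $k_{j-3},\ldots,k_{j-T+1}$ but different digits $k_{j-2}$. Their first coordinates then differ by an odd multiple $\Delta$ of $1/8$. Hence $\|12\Delta\|=1/2$ and the two values are separated, which is impossible. So, outside an event of probability at most $\epsilon^2$, the digit $k_{j-2}$ is a function of $k_{j-3},\ldots,k_{j-T+1}$. By Lemma \ref{entropy}(2),
$$H(k_{j-2}\mid k_{j-3},\ldots,k_{j-T+1})\le\epsilon .$$

Now apply the chain rule to $k_0,k_1,\ldots,k_{n-1}$. The first $T$ digits, and the digits $k_{j-2}$ with $j$ free, contribute at most $\log2$ each. Every other digit contributes at most $\epsilon$. So, for our value of $X_S$, the conditional entropy of $k$ is at most $T+2\epsilon n$. For the remaining values it is at most $n$. Therefore
$$\log\#\mathcal K=H(k)\le H(X_S)+H(k\mid X_S)\le\#S\cdot\log K+n^{19/20}+T+2\epsilon n\le3\epsilon n .$$
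This is the stated bound with $C=3C_2$. The last assertion follows from Lemmas \ref{binomial} and \ref{witness}, since $x^k+x$ is $2$-to-$1$ whenever $x^k$ is an o-monomial.
\end{proof}

\begin{Rem}\label{sharp}
\emph{For good exponents, Theorem \ref{count} is sharp up to a factor $O(\log\log n)$ in the exponent. Indeed, let $k$ be even and less than $2^{n/M^*}/(2M^*)$. Among any $m\le M^*$ distinct points of $\Z_n$, some point $g_v$ lies at distance at least $n/M^*$ above the previous one. Each term $\phi_k(g_v-g_y)$ is then at most $k2^{-n/M^*}$, so their sum is less than $1/2$. Thus $k$ is good, and there are at least $\exp(n\log\log n/\log n)$ such $k$ for large $n$. A substantially better bound for binomials must therefore use larger witnesses or other information.}
\end{Rem}

\section{Almost periodicity of the exponents}

In this section, we consider a single exponent and build the model by averaging over a Bohr set. For a residue $u$ modulo $N$, let
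$$\ch(u)=\#\{j\in\Z_n:u_j\ne u_{j-1}\}$$
be its number of digit changes. A typical residue has $\ch(u)\approx n/2$.

\begin{Th}\label{periods}
For every $\epsilon_0>0$ there is $\delta>0$ with the following property. If $n$ is large and $k$ is good, in particular if $x^k+x$ is $2$-to-$1$ over $\gf_{2^n}$, then
$$\ch\left(3(2^e-1)k\right)\le\epsilon_0n$$
for at least $\delta n$ values of $e\in\Z_n$.
\end{Th}

\begin{proof}
Let $\epsilon=\min(\epsilon_0/4,1/100)$ and use the parameters (\ref{param}), which now do not depend on $n$. Put
$$p=\exp(-C_1R\log R),\qquad \eta=\frac{p}{2M^2K^{M^2}}.$$
For $\xi\in\Xi$, let $f_\xi$ be the indicator function of $\{j:X_j=\xi\}$. Let $\Gamma$ be the set of $r\in\Z_n$ such that $|\widehat{f_\xi}(r)|>\eta$ for some $\xi$. Parseval's identity gives $\sum_{\xi,r}|\widehat{f_\xi}(r)|^2=1$, so $\#\Gamma\le\eta^{-2}$. By Lemma \ref{fourier}(2), the symmetric set
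$$B=\{b\in\Z_n:\|rb/n\|\le\eta/(2\pi)\text{ for all }r\in\Gamma\}$$
has at least $2\delta n$ elements, where $\delta=\frac12(\eta/(2\pi))^{\eta^{-2}}$.

Define a model by $w_0=\bar\phi(0)$ and $P_j(\xi)=\E_{b\in B}f_\xi(j+b)$. The function $j\mapsto f_\xi(j)-P_j(\xi)$ has Fourier coefficients
$$\widehat{f_\xi}(r)\left(1-\E_{b\in B}e^{2\pi irb/n}\right).$$
Their absolute values are at most $\eta$ for $r\in\Gamma$ and at most $2\eta$ otherwise.

Let $m\le M$, and fix values $\xi_{vy}\in\Xi$ for $y<v\le m$. Replacing the factors one at a time and using Lemma \ref{fourier}(1), we obtain
$$\left|\E_g\prod_{y<v}f_{\xi_{vy}}(g_v-g_y)-\E_g\prod_{y<v}P_{g_v-g_y}(\xi_{vy})\right|\le M^2\eta .$$
Sum this over the at most $K^{M^2}$ choices of the $\xi_{vy}$ that give a balanced matrix. Together with (\ref{true}), this yields
$$p_m\le n^{-1/2}+M^2/n+p/2<p$$
for large $n$. By Proposition \ref{key}, the model has fewer than $\epsilon n$ free positions.

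Choose $b,b'\in B$ independently and uniformly, and put $u=3(2^{b-b'}-1)k$. By (\ref{phi}),
$$\phi_u(j+b-2)=12\left(\phi_k(j+b')-\phi_k(j+b)\right).$$
Let $j$ be a position that is not free. With probability at least $1-2\epsilon^2$, both $X_{j+b}$ and $X_{j+b'}$ are heavy at $j$. They are then not separated, so
$$\|\phi_u(j+b-2)\|<\tfrac15+12\cdot2^{-T}<\tfrac14 .$$
On the other hand, $u_i\ne u_{i-1}$ implies $\|\phi_u(i)\|\ge1/4$. Hence
$$\E\,\ch(u)\le(\epsilon+2\epsilon^2)n\le2\epsilon n.$$
Fix $b'$ such that this bound holds on average over $b$. By Markov's inequality, $\ch(u)\le4\epsilon n\le\epsilon_0n$ for at least half of the elements $b\in B$. This gives at least $\delta n$ values of $e=b-b'$.
\end{proof}

\begin{Rem}
\emph{It is not true that $k$ itself, or $3k$, must have few digit changes. For example, let $n$ be prime to $5$, let $5i\equiv1\pmod n$, and let $s=\lfloor n/5\rfloor$. Choose $j$ with $js\equiv1\pmod n$. Then $k=\sum_{t=1}^{s}2^{jt}$ is congruent to $1/(1-2^{-j})$, so it is one of the known exponents. For prime $n$, the residue $j$ is $-5/r$ with $r=n-5s$, and the ones of $k$ are spread round $\Z_n$ with density about $1/5$, no two of them adjacent. Thus $\ch(k)$ is about $2n/5$, whereas $\ch((2^j-1)k)=2$.}
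\end{Rem}

\section{O-polynomials with few terms}

Theorems \ref{count} and \ref{periods} allow an exponent to have a few witnesses. In this section, we use this to pass from monomials to o-polynomials with several terms and arbitrary coefficients.

\begin{Th}\label{few}
Let $n$ be a large prime, and let $f$ be an o-polynomial over $\gf_{2^n}$ with at most $\log n$ terms. Then every exponent of $f$ is good. Consequently, the exponents of all such o-polynomials lie in one set of size at most $\exp\left(Cn(\log\log n)^2/\log n\right)$, and each of them satisfies the conclusion of Theorem \ref{periods}.
\end{Th}

\begin{proof}
Let $f$ have $t$ terms, and let $k$ be one of its exponents. Let $(g_1,\ldots,g_m)$ be a witness for $k$ with $m\le M^*$. Put $d=\sum_v2^{g_v}$ and $D=kd\bmod N$. By Lemmas \ref{witness} and \ref{glynn}, the coefficient of $x^D$ in $\prod_vf(x)^{2^{g_v}}\bmod(x^q-x)$ is zero.

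Choosing the term with exponent $k$ in every factor makes a nonzero contribution to this coefficient, so some other choice must contribute too. Thus there are exponents $k^{(1)},\ldots,k^{(m)}$ of $f$, not all equal to $k$, such that
\begin{equation}\label{relation}
\sum_{v=1}^m2^{g_v}\left(k^{(v)}-k\right)\equiv0\pmod N .
\end{equation}
Since $n$ is prime, the $n$ cyclic shifts of a nonzero residue modulo $N$ are distinct. So, for each of the fewer than $t^m$ choices of the $k^{(v)}$, Eq. (\ref{relation}) has at most $n^{m-1}$ solutions $(g_1,\ldots,g_m)$.The number of witnesses of size $m$ is therefore at most $(\log n)^{M^*}n^{m-1}=n^{m-1/2}$. Hence $k$ is good, and Theorems \ref{count} and \ref{periods} apply.
\end{proof}

\section{Conclusions}

We have shown that there are only $q^{o(1)}$ inequivalent $2$-to-$1$ binomials over $\gf_q$, $q=2^n$, and hence only $q^{o(1)}$ monomial hyperovals in $\mathrm{PG}(2,q)$. We have also shown that their exponents are almost periodic, and that for prime $n$ both results extend to the exponents of o-polynomials with few terms. Glynn's conjecture, which predicts $O(n)$ exponents, is not proved here. Theorem \ref{periods} gives no information on exponents that already have $o(n)$ digit changes, and Remark \ref{sharp} shows that small witnesses alone cannot rule these out.

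\begin{thebibliography}{99}

\bibitem{CM2011} C. Carlet and S. Mesnager, On Dillon's class $\mathcal H$ of bent functions, Niho bent functions and o-polynomials, {\em J. Comb. Theory, Ser. A}, 118 (2011).

\bibitem{CS2015} F. Caullery and K.-U. Schmidt, On the classification of hyperovals, {\em Adv. Math.}, 283 (2015), 195-203.

\bibitem{ChS1998} W. Cherowitzo and L. Storme, $\alpha$-flocks with oval herds and monomial hyperovals, {\em Finite Fields Appl.}, 4 (1998), 185-199.

\bibitem{CT2006} T. M. Cover and J. A. Thomas, Elements of Information Theory, 2nd ed., {\em Wiley}, 2006.

\bibitem{Gly1983} D. G. Glynn, Two new sequences of ovals in finite Desarguesian planes of even order, {\em Combinatorial Mathematics X, Lecture Notes in Math.}, 1036 (1983), 217-229.

\bibitem{Gly1989} D. G. Glynn, A condition for the existence of ovals in $\mathrm{PG}(2,q)$, $q$ even, {\em Geom. Dedicata}, 32 (1989), 247-252.

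\bibitem{Gre2005} B. Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, {\em Geom. Funct. Anal.}, 15 (2005), 340-376.

\bibitem{HM2012} F. Hernando and G. McGuire, Proof of a conjecture of Segre and Bartocci on monomial hyperovals in projective planes, {\em Des. Codes Cryptogr.}, 65 (2012), 275-289.

\bibitem{KT2000} J. Katz and L. Trevisan, On the efficiency of local decoding procedures for error-correcting codes, {\em Proc. STOC}, 2000, 80-86.

\bibitem{KK2025} L. K\"olsch and G. Kyureghyan, The classifications of o-monomials and of $2$-to-$1$ binomials are equivalent, {\em Des. Codes Cryptogr.}, 93 (2025).

\bibitem{LMQ2019} K. Li, S. Mesnager and L. Qu, Further study of $2$-to-$1$ mappings over $\gf_{2^n}$, arXiv:1910.06654, 2019.

\bibitem{LLZ2025} Y. Li, K. Li and Q. Zhang, New constructions of $2$-to-$1$ mappings over $\gf_{2^n}$ and their applications to binary linear codes, arXiv:2507.08315, 2025.

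\bibitem{Mas1998} A. Maschietti, Difference sets and hyperovals, {\em Des. Codes Cryptogr.}, 14 (1998), 89-98.

\bibitem{MQ2019} S. Mesnager and L. Qu, On two-to-one mappings over finite fields, {\em IEEE Trans. Inf. Theory}, 65 (2019), 7884-7895.

\bibitem{Mon2008} A. Montanari, Estimating random variables from random sparse observations, {\em Eur. Trans. Telecommun.}, 19 (2008), 385-403.

\bibitem{RT2012} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, {\em Proc. SODA}, 2012, 373-387.

\bibitem{TV2006} T. Tao and V. Vu, Additive Combinatorics, {\em Cambridge Univ. Press}, 2006.

\bibitem{Vis2010} T. L. Vis, Monomial hyperovals in Desarguesian planes, {\em Ph.D. thesis, University of Colorado Denver}, 2010.

\bibitem{Zie2015} M. E. Zieve, Planar functions and perfect nonlinear monomials over finite fields, {\em Des. Codes Cryptogr.}, 75 (2015), 71-80.

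\end{thebibliography}
\end{document}
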